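\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\cyc}{{\operatorname{cyc}}}
\newcommand{\nr}{{\operatorname{nr}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
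\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The index of the Galois image for elliptic curves over $\QQ^{\ab}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field $K$, and let $E$ be a non-CM elliptic curve over an extension $F$ of $K^\ab$ of finite degree $D$. We prove that the image of the Galois representation $\rho_E\colon \Gal_F\to \SL_2(\Zhat)$ has index at most $C(Dh)^{290}$, where $h=\max\{1,h(j_E)\}$ and $C$ is effective and depends only on $K$. The degree of $j_E$ over $\QQ$ does not appear. In particular, Serre's uniformity question has a positive answer for the elliptic curves over $\QQ^\ab$ of bounded height. As an application, we determine the full adelic image for the fibers of any non-isotrivial one-parameter family at all but finitely many roots of unity, and we show that the indices arising in this way, up to sign, are exactly those of the congruence subgroups of genus $0$.
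\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $E$ be an elliptic curve over a field $F\subseteq \Qbar$. The action of $\Gal_F:=\Gal(\Qbar/F)$ on the torsion points of $E$ gives a representation
\[
\rho_E\colon \Gal_F\to \GL_2(\Zhat);
\]
we write $\rho_{E,N}$ for its reduction modulo $N$. The image lies in $\SL_2(\Zhat)$ when $F$ contains all the roots of unity. If $F$ is a number field and $E$ is non-CM, then the image is open by Serre's theorem \cite{Se72}.

For $E$ defined over $\QQ$, the Kronecker--Weber theorem gives
\[
[\GL_2(\Zhat):\rho_E(\Gal_\QQ)]=[\SL_2(\Zhat):\rho_E(\Gal_{\QQ^\ab})].
\]
Zywina \cite{Zy} started from this equality and found all the values that are taken for infinitely many $j$-invariants. The right-hand side makes sense, and is finite, for every non-CM curve over $\QQ^\ab$. We would like to know how large it can be.

The available bounds all grow with the degree $d$ of a number field over which $E$ is defined. Masser and W\"ustholz \cite{MW} bounded the exceptional primes, and Lombardo \cite{Lo} the index, by polynomials in $d$ and the height of $E$. For $d=1$ the exponent of the height is now $2+\varepsilon$, see \cite{BFL}. Serre \cite{Se72} asked whether the height can be removed. Turcas \cite{Tu} has shown that the Bombieri--Lang conjecture gives a bound in terms of $d$ alone. As he reports in \cite[\S1.4]{Tu}, Alp\"oge and a collaborator have announced a proof of that conjecture, and also that the exceptional primes are $O(d^4)$. None of these results bounds the index for the curves $y^2=x(x-1)(x-\zeta)$ as $\zeta$ runs over the roots of unity.

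Our main theorem replaces $d$ by the degree over the maximal abelian extension $K^\ab$ of a fixed number field.

\begin{thm}\label{T:main}
Fix a number field $K$. There is an effectively computable constant $C$, depending only on $K$, with the following property. Let $F$ be an extension of $K^\ab$ of finite degree $D$, let $E/F$ be a non-CM elliptic curve, and set $h:=\max\{1,h(j_E)\}$. Then
\[
[\SL_2(\Zhat):\rho_E(\Gal_F)]\leq C\,(Dh)^{290}.
\]
Moreover, the product of the primes $p$ with $\rho_{E,p}(\Gal_F)\neq \SL_2(\FF_p)$ is at most $C(Dh)^{14}$.
\end{thm}

So the index is uniformly bounded on any set of non-CM curves over $K^\ab$ of bounded height. Returning to number fields, we find that for curves of bounded height over abelian fields the index has the same order of magnitude as the degree.

\begin{cor}\label{C:number fields}
Let $E$ be a non-CM elliptic curve over a number field $M$, and set $M_0:=M\cap\QQ^\ab$. With $h$ as above and an absolute constant $C$, we have
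\[
[M_0:\QQ]\leq [\GL_2(\Zhat):\rho_E(\Gal_M)]\leq C\,[M_0:\QQ]\,\big([M:M_0]\,h\big)^{290}.
\]
\end{cor}

Now let $\calE$ be an elliptic curve over $K(t)$ with non-constant $j$-invariant. Let $K^\cyc$ be the field obtained from $K$ by adjoining all roots of unity, and let $K^\cyc(t^{1/\infty})$ be the union of the fields $K^\cyc(t^{1/n})$. Denote by $\Gamma_\calE\subseteq\SL_2(\Zhat)$ the image of the absolute Galois group of $K^\cyc(t^{1/\infty})$ acting on the torsion of $\calE$. The following is an adelic form of Hilbert's irreducibility theorem at roots of unity. For one fixed level it is due to Dvornicich and Zannier \cite{DZ}; Theorem~\ref{T:main} lets us treat all levels at once.

\begin{thm}\label{T:specialization}
For all but finitely many roots of unity $\zeta$, the fiber $E_\zeta$ of $\calE$ at $t=\zeta$ is a non-CM elliptic curve and $\rho_{E_\zeta}(\Gal_{K^\cyc})$ is conjugate in $\GL_2(\Zhat)$ to $\Gamma_\calE$.
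\end{thm}

For a non-CM curve $E/\QQ^\ab$, the integer $\iota(j_E):=[\SL_2(\Zhat):\pm\rho_E(\Gal_{\QQ^\ab})]$ depends only on $j_E$. Let $\calI_0$ be the set of indices of the genus $0$ congruence subgroups of $\SL_2(\ZZ)$ that contain $-I$. It is finite and can be read from the tables in \cite{CP}. We obtain an unconditional counterpart of the classification in \cite{Zy}.

\begin{thm}\label{T:indices}
For every non-constant $\phi\in\QQ^\ab(t)$, there is an $n\in\calI_0$ such that $\iota(\phi(\zeta))=n$ for all but finitely many roots of unity $\zeta$. Every $n\in\calI_0$ arises from some $\phi$. When $\phi=t$, we have $n=3$.
\end{thm}

\begin{remark}
(i) We do not answer Serre's original question, since our bound involves the height. Our proofs do not use the announced results mentioned above.

(ii) Over $\QQ^\ab$ the height may well be needed. It is an open question whether $\QQ^\ab$ is a large field, i.e., whether every smooth curve with a $\QQ^\ab$-point has infinitely many. If it is, then $X_0(p)(\QQ^\ab)$ is infinite for every prime $p$. Only finitely many CM $j$-invariants lie in $\QQ^\ab$, so $\iota$ would then be unbounded.

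(iii) We have not tried to optimize the exponents.
\end{remark}

\subsection{Overview}
In \S\ref{S:orders}, we show that an open subgroup of $\GL_2(\Zhat)$ with a small commutator subgroup is almost contained in an order of large index $m$. The task is then to bound $m$.

The main ingredient is Theorem~\ref{T:gcd}. It says that if two non-isogenous points of the corresponding modular curve are congruent modulo an ideal, then the normalized logarithmic norm of the ideal is smaller than their heights by a factor of about $m^{1/4}$. In \S\ref{S:modular}, we prove a height inequality for functions on $X(N)$ with good dependence on $N$. In \S\ref{S:Hecke}, we use Poisson summation to construct the function to which it is applied. The identity used there is a form of the modularity of the theta lift for $M_2(\QQ)$, cf.~\cite{Sh}, and one of our test functions is that of Kudla and Millson \cite{KuM}. The function plays the role of a Borcherds product, cf.~\cite{Bo}.

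In \S\ref{S:congruences}, we play this upper bound against the congruences between Galois conjugates that always hold in abelian extensions. These congruences were used to bound heights from below by Amoroso and Dvornicich \cite{AD}; see also \cite{AZ,BS}. The theorems are proved in \S\ref{S:proofs}.

\subsection{Notation}
For a subgroup $G$ of $\GL_2(\Zhat)$ or $\GL_2(\ZZ_p)$, we write $G(N)$ for its image modulo $N$ and $G'$ for its closed commutator subgroup. The number of prime divisors of $m$ is $\omega(m)$.

For a place $v$ of a number field $M$, let $|\cdot|_v$ extend the usual absolute value of $\QQ_v$, and set $n_v:=[M_v:\QQ_v]/[M:\QQ]$. The height is $h(x)=\sum_v n_v\log^+|x|_v$. If there is an isogeny of degree $n$ between elliptic curves $E$ and $E'$ over $\Qbar$, then
\begin{equation}\label{E:isogeny height}
h(j_{E'})\ll h(j_E)+\log 2n
\end{equation}
by \cite[Lemma~5]{Fa} and the comparison with the Faltings height in \cite[Proposition~2.1]{Si}. Implied constants are effective. They are absolute in \S\S\ref{S:orders}--\ref{S:Hecke}, and afterwards may depend on $K$ and $\varepsilon$.

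\section{The order attached to an open subgroup}\label{S:orders}

\begin{defn}
An open subring $R=\prod_pR_p$ of $M_2(\Zhat)$ is a \textsf{special order} if each $R_p$ is of one of the following two kinds:
\begin{itemize}
\item the matrices that preserve a given cyclic subgroup of order $p^a$ in $(\ZZ/p^a\ZZ)^2$, with $a\ge0$;
\item the ring $\ZZ_p[u]+p^bM_2(\ZZ_p)$, where $u$ is not a scalar modulo $p$.
\end{itemize}
\end{defn}

These have index $p^a$ and $p^{2b}$, respectively, in $M_2(\ZZ_p)$. The goal of this section is the following.

\begin{prop}\label{P:order}
Let $G$ be an open subgroup of $\GL_2(\Zhat)$ that contains the scalars. There is a special order $R$, whose index we denote by $m$, such that:
\begin{enumerate}
\item[(a)] $60$ divides $m$, and a prime $p\geq7$ divides $m$ if and only if $G(p)\not\supseteq\SL_2(\FF_p)$;
\item[(b)] $[G:G\cap R^\times]\leq480^{\omega(m)}$;
\item[(c)] $G'\supseteq\prod_{p\nmid m}\SL_2(\ZZ_p)$ and $[\SL_2(\Zhat):G']\leq2^{18}m^{24}$.
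\end{enumerate}
\end{prop}

\subsection{One prime}\label{SS:local}
In this subsection, $G$ is an open subgroup of $\GL_2(\ZZ_p)$ containing the scalars. If $p\geq7$, we assume that $G(p)\not\supseteq\SL_2(\FF_p)$.

Let $a$ be the largest integer for which $G$ preserves a cyclic subgroup of order $p^a$ in $(\ZZ/p^a\ZZ)^2$. Let $b$ be the largest integer for which some open subgroup of index at most $480$ in $G$ lies in a ring $\ZZ_p[u]+p^bM_2(\ZZ_p)$, with $u$ non-scalar modulo $p$. Both exist because $G$ is open. Set $\nu:=\max\{a,2b\}$. Set $\delta:=1$ if $p=2$, and $\delta:=0$ otherwise.

\begin{lemma}\label{L:line}
Let $w\in M_2(\ZZ_p)$ have trace $0$ and be non-zero modulo $p$. Suppose that each $g\in G$ satisfies $gwg^{-1}\equiv\lambda(g)w\pmod{p^s}$ with a scalar $\lambda(g)$. Then $s\leq a+b+\delta$.
\end{lemma}
\begin{proof}
Let $c\leq s$ be maximal with $p^c\mid\det w$. The image of $w$ modulo $p^c$ is cyclic of order $p^c$ and is preserved by $G$, so $c\leq a$.

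Taking determinants gives $\lambda(g)^2\equiv1\pmod{p^{s-c}}$. So the kernel of the character $\lambda$ modulo $p^{s-c}$ has index at most $4$, and it commutes with $w$ modulo $p^{s-c}$. If $w$ is non-scalar modulo $p$, put $u:=w$. Otherwise $p=2$, and we put $u:=(w-w_{11}I)/2$, which has odd trace and is thus non-scalar modulo $2$. The commutant of $u$ modulo any power of $p$ is the image of $\ZZ_p[u]$. Therefore, $s-c-\delta\leq b$.
\end{proof}

\begin{lemma}\label{L:level}
We have $\nu\geq1$, and $\nu\geq2$ if $p\leq5$. The group $G$ contains $I+p^{4\nu+3\delta}M_2(\ZZ_p)$.
\end{lemma}
\begin{proof}
For $n\geq1+\delta$, set $G_n:=G\cap(I+p^nM_2(\ZZ_p))$. The map $I+p^nA\mapsto A$ identifies $G_n/G_{n+1}$ with a subspace $\mathfrak g_n$ of $M_2(\FF_p)$ containing $I$. Taking $p$-th powers shows that $\mathfrak g_n\subseteq\mathfrak g_{n+1}$. For $1\le i\le 3$, let $n_i$ be the least $n$ with $\dim\mathfrak g_n>i$. Choose $x_i\in G_{n_i}$ whose images in the $\mathfrak g_{n_i}$, together with $I$, form a basis of $M_2(\FF_p)$. By successive approximation, $G_n$ is topologically generated by its scalars and the powers $x_i^{p^{\max\{0,n-n_i\}}}$, and $G_{n_3}=I+p^{n_3}M_2(\ZZ_p)$. We bound $n_1$, $n_2$ and $n_3$ in turn.

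First we show that $n_1\leq\nu$. The group $G_{1+\delta}$ is scalar modulo $p^{n_1}$. If $p\leq5$, it has index at most $480$ and so $b\geq n_1$. Suppose that $p\geq7$ and that $p$ divides $|G(p)|$. Then $G(p)$ lies in a Borel subgroup \cite[\S2.4]{Se72}, so $a\geq1$. There is also an $I+A\in G$ with $A$ non-zero and nilpotent modulo $p$. Since $(I+A)^p\equiv I+pA\pmod{p^2}$, we have $n_1=1$. Finally suppose that $p\geq 7$ does not divide $|G(p)|$. The image of $G$ in $\PGL_2(\FF_p)$ then has a cyclic subgroup of index at most $12$, see \cite[\S2.5]{Se72}. Its inverse image is generated by the scalars, $G_1$ and at most one further element, which is non-scalar modulo $p$. So again $b\geq n_1$. This also proves the first assertion of the lemma.

Write $x_1=I+p^{n_1}u$. Modulo $p^{n_2}$, the normal subgroup $G_{n_1}$ of $G$ lies in $I+p^{n_1}\ZZ_p[u]$. Hence $G$ normalizes $\ZZ_p[u]$ modulo $p^{n_2-n_1}$, and so it scales $2u-\tr(u)I$ modulo $p^{n_2-n_1}$. This matrix is not divisible by $p^{1+\delta}$. Lemma~\ref{L:line} gives $n_2-n_1\leq a+b+2\delta$.

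Set $n:=\max\{n_2,\lceil n_3/2\rceil\}$ and $r:=n_3-n$. We claim that $r\leq a+b+\delta$; we may assume $r\geq1$. As $r\leq n$, the map $I+p^nA\mapsto A$ is a homomorphism $G_n\to M_2(\ZZ/p^r\ZZ)$. Its image is a direct summand of rank $3$ that contains $I$ and is stable under conjugation by $G$. The orthogonal complement for the trace pairing is thus $G$-stable and is generated by a matrix of trace $0$ that is non-zero modulo $p$. The claim follows from Lemma~\ref{L:line}. Therefore,
\[
n_3\leq\max\{n_2+r,2r+1\}\leq n_1+2(a+b)+3\delta\leq4\nu+3\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:order}}
Let $T$ be the finite set consisting of $2$, $3$, $5$ and the primes with $G(p)\not\supseteq\SL_2(\FF_p)$. Write $G_p$ and $G_T$ for the projections of $G$ to $\GL_2(\ZZ_p)$ and $\prod_{p\in T}\GL_2(\ZZ_p)$. For $p\in T$, apply \S\ref{SS:local} to $G_p$. This gives an integer $\nu_p$ and an order $R_p$ of index $p^{\nu_p}$ with $[G_p:G_p\cap R_p^\times]\leq480$. For $p\notin T$, take $R_p:=M_2(\ZZ_p)$. Parts (a) and (b) are then clear.

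For $p\notin T$, we have $G_p'=\SL_2(\ZZ_p)$ by \cite[IV~\S3.4, Lemma~3]{Se68}. The only simple quotient of this group is $\PSL_2(\FF_p)$, which is not a subquotient of $\GL_2(\ZZ_\ell)$ for $\ell\neq p$. Goursat's lemma gives $G'=G_T'\times\prod_{p\notin T}\SL_2(\ZZ_p)$, as in \cite[\S4.4]{Zy}.

For $p\in T$, let $U_p\subseteq\SL_2(\ZZ_p)$ be the principal congruence subgroup of level $p^{8\nu_p+6\delta}$. For $n\ge 2$, the commutator subgroup of $I+p^nM_2(\ZZ_p)$ is the principal congruence subgroup of level $p^{2n}$, see \cite[p.~163]{LT}. So $U_p\subseteq G_p'$ by Lemma~\ref{L:level}. The group $V:=G_T'\cap\prod_{p\in T}U_p$ is a product $\prod V_p$, since each $U_p$ is pro-$p$. The finite group $G_T'/V$ maps onto $G_p'/V_p$, so its order is divisible by the power $[U_p:V_p]$ of $p$. Hence $\prod_p[U_p:V_p]\leq[G_T':V]$, and
\[
[\SL_2(\Zhat):G']=\frac{\prod_{p\in T}[\SL_2(\ZZ_p):V_p]}{[G_T':V]}\leq\prod_{p\in T}[\SL_2(\ZZ_p):U_p]\leq2^{18}m^{24}.
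\]

\section{Modular curves}\label{S:modular}

Fix a positive integer $N$ divisible by $12$. Let $Y(N)$ be the $\ZZ[1/N]$-scheme classifying pairs $(E,\alpha)$, where $\alpha\colon E[N]\to(\ZZ/N\ZZ)^2$ is an isomorphism. Let $X(N)$ be its smooth compactification; see \cite{DR,KM}. The group $\GL_2(\ZZ/N\ZZ)/\{\pm I\}$ acts by $g(E,\alpha)=(E,g\circ\alpha)$, and this action is defined over $\ZZ[1/N]$. For $P\in Y(N)(\Qbar)$, set $h(P):=h(j(P))$, and extend $h$ linearly to divisors.

For a prime $c\nmid N$, define
\[
T_c(E,\alpha):={\sum}_C\,(E/C,\alpha\circ\varphi_C^{-1}),
\]
where $C$ runs over the subgroups of order $c$ and $\varphi_C\colon E\to E/C$ is the quotient map. Let $T_1$ be the identity.

\subsection{Complex points}\label{SS:complex}
For $z$ in the upper half plane $\HH$, define $\pi_z\colon\RR^2\to\CC$ by $\pi_z(u_1,u_2)=u_1-zu_2$. The curve $E_z:=\CC/\pi_z(\ZZ^2)$ comes with a level structure $\alpha_z$. With this convention, an integer matrix $x$ of positive determinant, acting on column vectors, induces an isogeny $E_z\to E_{xz}$. All isogenies arise in this way.

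Let $\Gamma\subseteq\SL_2(\ZZ)$ be the principal congruence subgroup of level $N$. Each component of $Y(N)(\CC)$ consists of the points $(E_z,\beta\circ\alpha_z)$ for a fixed $\beta\in\GL_2(\Zhat)$, and is isomorphic to $\Gamma\backslash\HH$. It is a Galois cover of the $j$-line of degree $\mu:=|\SL_2(\ZZ/N\ZZ)|/2$, and its hyperbolic area is $\pi\mu/3$.

\subsection{Intersection numbers}
Let $P\neq Q$ be points of $X(N)$ over a number field $M$, and let $v\nmid N$ be a finite place. If $P$ and $Q$ have different reductions at $v$, set $i_v(P,Q):=0$. Otherwise set $i_v(P,Q):=-\log|t(P)-t(Q)|_v$, where $t$ is a parameter on their residue disc. By convention $i_v(P,P):=0$. The number
\[
\langle P,Q\rangle:=\sum_{v\nmid N\infty}n_v\,i_v(P,Q)\geq0
\]
does not depend on $M$. We extend $i_v$ and $\langle\,,\rangle$ linearly in the second variable.

\subsection{A height inequality}
Let $X$ be a component of $X(N)_{\Qbar}$ and let $Y\subseteq X$ be the complement of the cusps.

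\begin{prop}\label{P:height}
Let $Z$ be an effective divisor on $Y$ that is linearly equivalent on $X$ to $k\cdot j^*(\infty)$. Let $P\in Y(\Qbar)$ satisfy $j(P)\notin\{0,1728\}$, and let $e\geq0$ be its multiplicity in $Z$. Then
\[
\langle P,Z\rangle\ll(k+e)\big(h(P)+\log N\big)+h(Z)/\mu.
\]
\end{prop}

Write $Z=\sum_iQ_i$; there are $k\mu$ terms, and we may assume $k\geq1$. Choose a function $f$ with divisor $Z-k\,j^*(\infty)$, scaled so that its norm to $\Qbar(j)$ is $\prod_i(j-j(Q_i))$. Define
\[
g:=\frac{j^e(j-1728)^e}{e!}\,\frac{d^ef}{dj^e}.
\]
Then $g$ is regular on $Y$, its poles are bounded by $(k+e)j^*(\infty)$, and $g(P)\neq0$. Let $M$ be a number field over which $X$, its cusps, $f$, $P$ and the $Q_i$ are defined. For each place $v$ of $M$, set
\[
m_v:=\frac1\mu\sum_i\log^+|j(Q_i)|_v,\qquad \theta_v:=\log|g(P)|_v-m_v-(k+e)\log^+|j(P)|_v.
\]
The product formula gives $\sum_vn_v\theta_v=-h(Z)/\mu-(k+e)h(P)$. So the proposition follows from the next three lemmas. Note that for finite $v$, the Gauss norm of $\prod_i(j-j(Q_i))$ has logarithm $\mu m_v$.

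\begin{lemma}
If $v\nmid N\infty$, then $\theta_v\leq-i_v(P,Z)$.
\end{lemma}
\begin{proof}
The special fiber of $X$ at $v$ is smooth and irreducible, so the Gauss norm has a unique extension to the function field, and $f$ has norm $\exp(m_v)$. Let $t$ be a parameter on the residue disc of $P$ with $t(P)=0$. Put $f_1:=f$ if $|j(P)|_v\leq1$, and $f_1:=f/j^k$ otherwise. Then $f_1$ is a power series in $t$ with coefficients of size at most $\exp(m_v)$, and it vanishes on the part of $Z$ in the disc. By Weierstrass division, its coefficient of $t^e$ has size at most $\exp(m_v-i_v(P,Z))$.

Let $\partial:=j(j-1728)\,d/dj$. The number $g(P)$ is $(\partial t)(P)^e$ times the coefficient of $t^e$ in $f$. We have $\partial=-(E_4E_6/\Delta)\,q\,d/dq$. By the Kodaira--Spencer isomorphism, the vector field $\partial$ is therefore regular on $Y(N)$ over $\ZZ[1/N]$, and $j^{-1}\partial$ is regular along the cusps. Hence $|(\partial t)(P)|_v\leq\max\{1,|j(P)|_v\}$, and the lemma follows.
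\end{proof}

\begin{lemma}
If $v$ lies over a prime $p\mid N$, then $\theta_v\leq12k\log p-e\log|Np|_v$.
\end{lemma}
\begin{proof}
For each cusp $c$, let $\|\cdot\|_c$ be the supremum of the $v$-adic sizes of the coefficients of the expansion at $c$. These norms extend the Gauss norm. The Galois group of $X$ over the $j$-line permutes the extensions transitively, so each extension occurs equally often and $m_v$ is the average of the numbers $\log\|f\|_c$. We first show, in the manner of \cite[VII~\S3]{DR}, that
\begin{equation}\label{E:cusps}
\log\|f\|_c\leq m_v+12k\log p\qquad\text{for every cusp } c.
\end{equation}

Write $N=p^aN'$ with $p\nmid N'$; note that $N'\geq3$. Consider the normalization of the $j$-line in $X$ over $W(\overline\FF_p)[\zeta_{p^a}]$. By \cite[Theorems~5.1.1, 10.9.1 and 13.7.6]{KM} it is regular, and its special fiber is the reduced union of $r:=p^a+p^{a-1}$ smooth curves $C_i$, each passing through every supersingular point. The number of supersingular points is $s:=(p-1)|\SL_2(\ZZ/N'\ZZ)|/24$. The $C_i$ correspond to the extensions of the Gauss norm, and this remains so after any finite extension of the base since the special fiber is geometrically reduced.

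To prove (\ref{E:cusps}), we may thus take a norm and assume that $f$ is defined over the fraction field of the base. Let $o_i$ be the order of $f$ along $C_i$, and let $o_1$ be the smallest. Intersecting the divisor of $f$ with $C_1$, and using that $Z$ is effective, gives
\[
s\sum_i(o_i-o_1)\leq\sum_{i\neq1}(o_i-o_1)\,C_i\cdot C_1\leq k\,j^*(\infty)\cdot C_1=k\mu/r.
\]
The logarithm of the norm of $f$ along $C_i$ is $-o_i\log p/\varphi(p^a)$. So the largest of these logarithms exceeds their average by at most $k\mu\log p/(r^2s\,\varphi(p^a))$. Since $|\SL_2(\ZZ/p^a\ZZ)|=p^ar\varphi(p^a)$, this equals $12kp^a\log p/((p-1)r)$. This proves (\ref{E:cusps}).

Now let $f=\sum_na_nq^{n/N}$ be the expansion at $c$. The equation $j(q(1+x))=j(q)+T$ defines a series $x\in T\cdot\ZZ((q))[[T]]$, because $q\,dj/dq$ is a unit of $\ZZ((q))$. By Taylor's formula, $\frac1{e!}d^ef/dj^e$ is the coefficient of $T^e$ in $\sum_na_nq^{n/N}(1+x)^{n/N}$. Since $|\binom{n/N}{i}|_v\leq|Np|_v^{-i}$, we obtain $\|g\|_c\leq|Np|_v^{-e}\|f\|_c$.

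The $i$-th elementary symmetric function of the conjugates of $g$ over $M(j)$ is a polynomial in $j$ of degree at most $i(k+e)$ and Gauss norm at most $\max_c\|g\|_c^i$. Therefore, $|g(P)|_v\leq\max_c\|g\|_c\cdot\max\{1,|j(P)|_v\}^{k+e}$, and the lemma follows from (\ref{E:cusps}).
\end{proof}

\begin{lemma}
If $v$ is archimedean, then $\theta_v\leq O(k\log N+e)$.
\end{lemma}
\begin{proof}
Identify $Y(\CC)$ with $\Gamma\backslash\HH$. Let $b$ be the maximum of $\log|f|$ on the set where $|j|=1$. The maximum principle, applied to $f$ and to $f/j^k$, gives
\begin{equation}\label{E:max}
\log|f|\leq b+k\log^+|j|.
\end{equation}
The disc about $j(P)$ of radius $\frac12\min\{|j(P)|,|j(P)-1728|\}$ lifts to $Y(\CC)$. Cauchy's estimate on it gives $\theta_v\leq b-m_v+O(k+e)$. It remains to prove that $b\leq m_v+O(k\log N)$.

Set $\|\Delta\|:=(\im z)^6|\Delta(z)|$ and $u:=\log|f|+2k\log\|\Delta\|$. We have $\sup u\geq b-O(k)$, and $\log^+|j|+2\log\|\Delta\|\to-\infty$ as $j\to\infty$. By (\ref{E:max}), there is an absolute closed disc $\Omega$ in the $j$-plane such that $u$ attains its maximum at a point $z_0$ lying over $\Omega$.

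Let $r$ be the hyperbolic distance to $z_0$ in $\HH$, and set $\psi:=2\log\cosh(r/2)$. The hyperbolic Laplacian of $\psi$ is $1$, and that of $u$ is at least $-12k$. So $u+12k\psi$ is subharmonic. The heat kernel of $\HH$ is radial and integrates $\psi$ to $t$ at time $t$. If $\mathcal K_t$ is the heat kernel of $\Gamma\backslash\HH$, we therefore have
\[
\int_{\Gamma\backslash\HH}\mathcal K_t(z_0,z)\,\big(u(z_0)-u(z)\big)\leq12kt,
\]
and the integrand is non-negative.

Selberg \cite{Sel} proved that the Laplace spectrum of $\Gamma\backslash\HH$ on the complement of the constants lies in $[3/16,\infty)$. So for $t\geq2$,
\[
\big|\mathcal K_t(z_0,z)-3/(\pi\mu)\big|\leq \exp(-3(t-2)/16)\,\big(\mathcal K_2(z_0,z_0)\,\mathcal K_2(z,z)\big)^{1/2}.
\]
For $z$ over $\Omega$ we have $\mathcal K_2(z,z)\ll1$, by comparison with $\SL_2(\ZZ)$. Hence $\mathcal K_t(z_0,z)\gg1/\mu$ for all such $z$, for some $t\ll\log N$. It follows that $u(z_0)$ exceeds the average of $u$ on $j^{-1}(\Omega)$ by $O(k\log N)$. The average of $\log|f|$ on the fiber over $j_1\in\Omega$ is $\frac1\mu\sum_i\log|j_1-j(Q_i)|\leq m_v+O(k)$. So $b\leq u(z_0)+O(k)\leq m_v+O(k\log N)$.
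\end{proof}

\section{A relation between Hecke correspondences}\label{S:Hecke}

Fix a special order $R$ whose index $m$ is divisible by $12$, and take $N=m$ in \S\ref{S:modular}. For a point $Q$ of $Y(m)$, define the divisor $R(Q):=\sum_ggQ$, where $g$ runs over the image of $R^\times$ in $\GL_2(\ZZ/m\ZZ)/\{\pm I\}$.

\begin{thm}\label{T:gcd}
Let $P,Q\in Y(m)(\Qbar)$ be non-CM points, and set $H:=h(P)+h(Q)+\log m$. Let $c$ run over $1$ and the primes up to $m^{1/2}$ that do not divide $m$. Then
\[
\sum_cc^{-1/2}\,\langle P,T_cR(Q)\rangle\ll
\begin{cases}
m^{-1/4}H&\text{if the elliptic curves of $P$ and $Q$ are not isogenous,}\\
H&\text{in all cases.}
\end{cases}
\]
\end{thm}

Let $X$ be the component containing $P$, given by $\beta$ as in \S\ref{SS:complex}. Write $[z]$ for its point $(E_z,\beta\circ\alpha_z)$. Write $Q=(E_\tau,\beta'\circ\alpha_\tau)$, and define the lattice
\[
L:=\{x\in M_2(\ZZ):\beta x\beta'^{-1}\in R\}.
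\]
It has index $m$ in $M_2(\ZZ)$. Let $L^*$ be its dual for the bilinear form $\det(x+x')-\det x-\det x'$; note that $M_2(\ZZ)$ is self-dual. Both $L$ and $L^*$ are stable under multiplication by $\Gamma$ on either side, and $mL^*\subseteq M_2(\ZZ)$. We also have
\begin{equation}\label{E:dual}
\det(L^*)\subseteq m^{-1}\ZZ.
\end{equation}
Indeed, for an order of the first kind the dual is conjugate to $\left(\begin{smallmatrix}\ZZ_p&p^{-a}\ZZ_p\\\ZZ_p&\ZZ_p\end{smallmatrix}\right)$, and for one of the second kind it lies in $p^{-b}M_2(\ZZ_p)$. Let $L_+$ and $L_+^*$ be the subsets of elements with positive determinant.

\subsection{Poisson summation}
For a cusp form $f$ of weight $2$, define $f|x$ by $(f|x)(z)\,dz=f(xz)\,d(xz)$.

\begin{lemma}\label{L:Poisson}
Take any $y>0$, any $\tau\in\HH$ and any cusp form $f$ of weight $2$ for $\Gamma$. Then
\begin{align}
\sum_{x\in\Gamma\backslash L_+}e^{-2\pi y\det x}(f|x)(\tau)+\frac1{my^2}\sum_{x\in\Gamma\backslash L^*_+}e^{-2\pi\det x/y}(f|x)(\tau)&=0,\label{E:relation}\\
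\sum_{x\in\Gamma\backslash L_+}e^{-2\pi y\det x}+\frac1{my^2}\sum_{x\in\Gamma\backslash L^*_+}e^{-2\pi\det x/y}&\leq\frac\mu{12}\Big(1+\frac1{my^2}\Big).\label{E:degree}
\end{align}
\end{lemma}
\begin{proof}
For $z\in\HH$ and $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(\RR)$, set
\[
A:=\frac{a\tau+b-\bar z(c\tau+d)}{2\sqrt{\im z\,\im\tau}},\qquad B:=\frac{a\tau+b-z(c\tau+d)}{2\sqrt{\im z\,\im\tau}}.
\]
These are linear coordinates $M_2(\RR)\cong\CC^2$ in which $\det x=|A|^2-|B|^2$. Define
\[
\Phi_y:=y\bar A^2e^{-2\pi y(|A|^2+|B|^2)},\qquad\Psi_y:=(4\pi y|A|^2-1)e^{-2\pi y(|A|^2+|B|^2)}.
\]
Their Fourier transforms in $x$ are $-y^{-2}\Phi_{1/y}$ and $-y^{-2}\Psi_{1/y}$. Poisson summation gives, for each $z$,
\begin{equation}\label{E:Poisson}
\sum_{x\in L}\Phi_y+\frac1{my^2}\sum_{x\in L^*}\Phi_{1/y}=0,\qquad\sum_{x\in L}\Psi_y+\frac1{my^2}\sum_{x\in L^*}\Psi_{1/y}=0.
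\end{equation}
The functions $(\im z)f(z)\Phi_y$ and $\Psi_y$ are unchanged when $(x,z)$ is replaced by $(\gamma x,\gamma z)$ with $\gamma\in\Gamma$. We multiply the first identity by $(\im z)f(z)$, and then integrate both over $\Gamma\backslash\HH$. We describe the terms from $L$; those from $L^*$ are the same with $1/y$ in place of $y$.

\emph{Terms of rank $2$.} An orbit with $\det x=n\neq0$ unfolds to an integral over $\HH$. There is absolute convergence, since $(\im z)f(z)$ is bounded and the number of orbits grows polynomially with $|n|$. Let $z_x$ be whichever of $x\tau$ and $\overline{x\tau}$ lies in $\HH$. The function $t:=\min\{|A|^2,|B|^2\}$ equals $|n|\sinh^2(r/2)$, where $r$ is the distance from $z$ to $z_x$. So it carries the hyperbolic measure to $4\pi\,dt/|n|$. A direct computation now shows that the integral of $\Psi_y$ is $4\pi e^{-2\pi yn}$ if $n>0$, and is $0$ if $n<0$.

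The function $(\im z)f(z)\bar A^2$ is holomorphic in $z$. Its value at $z_x$ is $-n(\im\tau)(f|x)(\tau)$ if $n>0$, and is $0$ if $n<0$. By the mean value property, the integral of $(\im z)f(z)\Phi_y$ is $-(\im\tau)e^{-2\pi yn}(f|x)(\tau)$ or $0$, respectively.

\emph{The term $x=0$.} This contributes $0$ to the first integral and $-\pi\mu/3$ to the second.

\emph{Terms of rank $1$.} Group these by the column space of $x$. They unfold to one integral over a strip for each cusp. After translating by $\SL_2(\ZZ)$, we may assume that $c=d=0$ and that the strip is $0\leq\operatorname{Re}z\leq m$. Then $A=B$ does not depend on $\operatorname{Re}z$, and $|A|^2=\kappa(x)/\im z$ with $\kappa$ a positive definite form. The contribution to the first integral converges absolutely and vanishes, because $f$ is cuspidal. This proves (\ref{E:relation}).

For the second identity, we first remove from $\HH$ the $\SL_2(\ZZ)$-translates of $\{\im z>T\}$, and then let $T\to\infty$. What is left of the strip differs from its part $\{\im z\leq T\}$ by a subset of $\{\im z<1/T\}$, whose contribution tends to $0$. We have
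\[
\int_0^T\Big(\frac{4\pi y\kappa}{s}-1\Big)e^{-4\pi y\kappa/s}\,\frac{ds}{s^2}=\frac1Te^{-4\pi y\kappa/T}\geq0.
\]
So these terms are non-negative in the limit, and (\ref{E:degree}) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:gcd}}
Take $y:=m^{-1/2}$, so that $my^2=1$. Consider the formal sum
\[
Z_\infty:=\sum_{x\in\Gamma\backslash L_+}e^{-2\pi y\det x}[x\tau]+\sum_{x\in\Gamma\backslash L^*_+}e^{-2\pi\det x/y}[x\tau].
\]
The elements of $L_+$, or of $L^*_+$, with a given determinant form finitely many double cosets of $\Gamma$. They define a correspondence on $X$ that takes cusps to cusps, and hence an endomorphism of the Jacobian $J$ of $X$. Number these correspondences as $t_1,t_2,\ldots$, so that $Z_\infty=\sum_i\lambda_it_i([\tau])$ with $\lambda_i>0$. The algebra $\End(J)\otimes\RR$ acts faithfully on cusp forms. So (\ref{E:relation}) says that $\sum_i\lambda_it_i=0$ in $\End(J)\otimes\RR$.

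We now make this relation finite and rational. Fix a finite set $I_0$ of indices such that the $t_i$ with $i\in I_0$ have the same span as all the $t_i$, and include those coming from $L_+$ with determinant at most $1/y$. A far enough tail of the series is a linear combination of the $t_i$, $i\in I_0$, with arbitrarily small coefficients. Also, the rational relations among finitely many $t_i$ are dense in the real ones. So there is a relation $\sum_i\lambda_i't_i=0$ with finitely many non-zero rational coefficients, where $0\leq\lambda_i'\leq2\lambda_i$ for all $i$ and $\lambda_i'\geq\lambda_i/2$ for $i\in I_0$.

Define $Z:=\sum_i\lambda_i't_i([\tau])$. By the relation, $Z$ is $\QQ$-linearly equivalent to a divisor supported on the cusps. By the Manin--Drinfeld theorem \cite{Dr}, it is $\QQ$-linearly equivalent to $k\,j^*(\infty)$ with $k:=\deg Z/\mu$. Proposition~\ref{P:height} is homogeneous in $Z$, so it applies to $Z$. Let us estimate the quantities that occur in it.

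We have $k\ll1$ by (\ref{E:degree}). The curve $E_{x\tau}$ is the image of $E_\tau$ under an isogeny of degree $m^2\det x$, so $h([x\tau])\ll H+\log(2+\det x)$ by (\ref{E:isogeny height}). The factor $\log(2+\det x)$ can be absorbed in half of the exponential weight at a cost of $O(\log m)$. Using (\ref{E:degree}) with $y/2$ and with $2y$, we obtain $h(Z)/\mu\ll H$.

The multiplicity $e$ of $P=[z]$ in $Z$ is $0$ if the curves are not isogenous. Otherwise, as $E_\tau$ is non-CM, the rational matrices with $x\tau=z$ are all proportional. Those in $L$, or in $L^*$, are therefore the integer multiples of one matrix. Its determinant is at least $1$, or at least $1/m=y^2$ by (\ref{E:dual}). Hence $e\ll\sum_{n\geq1}\exp(-2\pi yn^2)\ll m^{1/4}$. Proposition~\ref{P:height} now gives $\langle P,Z\rangle\ll H$ in the non-isogenous case, and $\langle P,Z\rangle\ll m^{1/4}H$ in general.

Finally, take $c$ as in the theorem and a term of $T_cR(Q)$ that lies on $X$. It is given by some $\pm g$ and a subgroup $C\subseteq E_\tau$ of order $c$. It equals $[x\tau]$ for a matrix $x$ of determinant $c$ with $\beta x\equiv\pm g\beta'\pmod m$, so $x\in L_+$. The matrix $x$ is primitive and $\Gamma x$ determines $C$ and $\pm g$. So the orbits $\Gamma nx$, with $1\leq n\leq(cy)^{-1/2}$, are distinct as $n$, $c$ and the term vary. Each contributes at least $\frac12\exp(-2\pi)[x\tau]$ to $Z$. Terms on other components do not meet $P$. Therefore,
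\[
\langle P,Z\rangle\gg m^{1/4}\sum_cc^{-1/2}\langle P,T_cR(Q)\rangle,
\]
which completes the proof.

\section{Congruences in abelian extensions}\label{S:congruences}

\subsection{Congruences between conjugate divisors}

\begin{lemma}\label{L:congruence}
Let $K'/K$ be a finite abelian extension. Let $\q$ be a prime of $K$ with $K_\q=\QQ_q$ and $q\nmid N$. Let $\calD$ be an effective divisor on $Y(N)$ that is defined over $K'$, and let $P$ be a point in its support.
\begin{enumerate}
\item[(i)] If $\q$ ramifies in $K'$, there is a $\sigma\neq1$ in $\Gal(K'/K)$ such that either $P$ lies on $\sigma\calD$, or $i_v(P,\sigma\calD)\geq(\log q)/(q-1)$ for all $v\mid\q$.
\item[(ii)] If $\q$ is unramified in $K'$ and $\sigma^{-1}$ is its Frobenius, then either $P$ lies on $T_q\sigma\calD$, or $i_v(P,T_q\sigma\calD)\geq\log q$ for all $v\mid\q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the ring of integers of the completion of $K'$ at $v$. We view our divisors as relative Cartier divisors on $X(N)_{\mathcal O}$. If one of them does not contain $P$, then its intersection number with $P$ is $-\log|\cdot|_v$ of a local equation evaluated at $P$.

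(i) By the local Kronecker--Weber theorem, $\mathcal O\subseteq\ZZ_q^\nr[\zeta]$ with $\zeta$ of order $q^a$. Take $a\geq1$ minimal. Some automorphism of $\QQ_q^\nr(\zeta)$ over $\QQ_q^\nr(\zeta^q)$ then restricts to an element $\sigma\neq1$ of $\Gal(K'/K)$. It multiplies $\zeta$ by a $q$-th root of unity. So $\sigma$ is trivial modulo an ideal $\mathfrak a$ of $\mathcal O$ whose elements have size at most $q^{-1/(q-1)}$. Since $K'/K$ is abelian, the same $\sigma$ works for every $v\mid\q$. The divisors $\calD$ and $\sigma\calD$ agree modulo $\mathfrak a$, and a local equation of $\calD$ vanishes at $P$. This gives the bound.

(ii) The reduction of $\calD$, as a sum of geometric points, is obtained from that of $\sigma\calD$ by applying the Frobenius map. By the Eichler--Shimura congruence, for any point $Q$ one of the terms of $T_qQ$ reduces to the Frobenius image of the reduction of $Q$. So on the special fiber, a local equation of $T_q\sigma\calD$ is a multiple of a local equation of $\calD$. The maximal ideal of $\mathcal O$ is generated by $q$, and the bound follows.
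\end{proof}

\subsection{Choice of a curve in the isogeny class}\label{SS:choice}
Let $K$, $F$, $D$, $E$ and $h$ be as in Theorem~\ref{T:main}. Let $S$ be the open subgroup of $\Gal_K$ consisting of the $\gamma$ for which $E^\gamma$ is isogenous to $E$ over $\Qbar$.

By a theorem of Elkies \cite{El}, the curve $E$ is isogenous over $\Qbar$ to a curve $E_0$ with a cyclic subgroup $C_0$ of squarefree order $n_0$, such that $S$ maps the point $(E_0,C_0)$ of $X_0(n_0)$ into its orbit under the Atkin--Lehner involutions. Let $j_0$ be the $j$-invariant of $E_0$, take $E_0$ to be defined over $K(j_0)$, and set $S_0:=\Gal_{K(j_0)}$. A cyclic isogeny between two non-CM curves is unique up to sign. We deduce that:
\begin{itemize}
\item $[S:S_0]\leq2^{\omega(n_0)}$, and $S_0$ preserves $C_0$;
\item any cyclic isogeny between $E_0$ and one of its conjugates over $K$ has degree dividing $n_0$.
\end{itemize}

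The group $G:=\Zhat^\times\cdot\rho_{E_0}(S_0)$ is open by Serre's theorem. Let $R$ and $m$ be given by Proposition~\ref{P:order}. Since $G$ preserves $C_0$, part (a) shows that $n_0\mid m$. Set $F_1:=F(j_0)$.

\begin{lemma}\label{L:compare}
We have $[\SL_2(\Zhat):\pm\rho_E(\Gal_{F_1})]\leq2^{18}Dm^{24}$ and $h(j_0)\ll h+\log Dm$.
\end{lemma}
\begin{proof}
The extension $K^\ab(j_0)/K(j_0)$ is abelian, so $\rho_{E_0}(\Gal_{K^\ab(j_0)})$ contains $G'$. As $[F_1:K^\ab(j_0)]\leq D$, the group $\pm\rho_{E_0}(\Gal_{F_1})$ has index at most $2^{18}Dm^{24}$ in $\SL_2(\Zhat)$.

Let $\varphi\colon E_0\to E$ be a cyclic isogeny over $\Qbar$. It is fixed up to sign by $\Gal_{F_1}$. So $\pm\rho_{E_0}(\Gal_{F_1})$ and $\pm\rho_E(\Gal_{F_1})$ are conjugate in $\GL_2(\Zhat\otimes\QQ)$. Such a conjugation preserves the Haar measure of $\SL_2(\Zhat\otimes\QQ)$, so the two groups have the same index.

The group $\SL_2(\Zhat)$ acts transitively on the cyclic subgroups of order $\deg\varphi$, of which there are at least $\deg\varphi$, and $\Gal_{F_1}$ preserves $\ker\varphi$. Hence $\deg\varphi\leq2^{18}Dm^{24}$. Now use (\ref{E:isogeny height}).
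\end{proof}

\subsection{Bounding the index of the order}

\begin{prop}\label{P:m}
For every $\varepsilon>0$, we have $m\ll(Dh)^{12+\varepsilon}$.
\end{prop}
\begin{proof}
Let $K'$ be the finite abelian extension of $K$ with $\Gal_{K'}=S\cdot\Gal_{K^\ab}$. Since $S$ contains $\Gal_F$, we have $[\Gal_{K'}:S]\leq D$. Choose a point $P=(E_0,\alpha)$ of $Y(m)$, and let $\calD$ be the sum of the points in its $\Gal_{K'}$-orbit. Set
\[
A:=960^{\omega(m)}D,\qquad H:=h+\log Dm.
\]

The $S_0$-orbit of $P$ is contained in $G\cdot P$, and the action of $G$ commutes with the Galois action. We have $[\Gal_{K'}:S_0]\leq2^{\omega(m)}D$ and $[G:G\cap R^\times]\leq480^{\omega(m)}$. So for each $\sigma\in\Gal(K'/K)$, the divisor $\sigma\calD$ is bounded above by a sum of at most $A$ divisors $R(Q)$, where each $Q$ has the same $j$-invariant as a point of $\sigma\calD$. If $\sigma\neq1$, then none of these curves is isogenous to $E_0$, because $S\subseteq\Gal_{K'}$. Theorem~\ref{T:gcd} and Lemma~\ref{L:compare} thus give
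\begin{equation}\label{E:upper}
\sum_cc^{-1/2}\langle P,T_c\sigma\calD\rangle\ll
\begin{cases}m^{-1/4}AH&\text{if }\sigma\neq1,\\AH&\text{if }\sigma=1,\end{cases}
\end{equation}
with $c$ as in that theorem.

Set $B:=C_1(AH)^2$, where $C_1$ is a large constant depending only on $K$. Let $\calP$ be the set of primes $\q$ of $K$ with $K_\q=\QQ_q$, $B/2<q\leq B$ and $q\nmid m$. Since $B\geq C_1\log m$, the prime ideal theorem gives $\sum_{\q\in\calP}\log q\geq B/4$. For $\q\in\calP$, the weights $n_v$ of the places $v\mid\q$ add up to $1/[K:\QQ]$.

We claim that $m\ll(AH)^{12}$. This is clear if $B>m^{1/2}$, so assume that $B\leq m^{1/2}$.

Suppose that every $\q\in\calP$ splits completely in $K'$. The point $P$ does not lie on $T_q\calD$, since $q\nmid n_0$. By Lemma~\ref{L:congruence}(ii), the left-hand side of (\ref{E:upper}) with $\sigma=1$ is at least $B^{1/2}/(4[K:\QQ])$. This is impossible once $C_1$ is large enough.

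So some $\q\in\calP$ does not split completely in $K'$. Lemma~\ref{L:congruence} attaches to it an element $\sigma\neq1$. The point $P$ lies on neither $\sigma\calD$ nor $T_q\sigma\calD$, because their curves are not isogenous to $E_0$. So $\langle P,\sigma\calD\rangle\gg1/q$ or $\langle P,T_q\sigma\calD\rangle\gg1$. In both cases, (\ref{E:upper}) gives $1/B\ll m^{-1/4}AH$. This proves the claim.

The proposition follows, since $A\ll m^\varepsilon D$ and $H\ll(Dm)^\varepsilon h$ for every $\varepsilon>0$.
\end{proof}

\section{Proof of main theorems}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:main}}
Keep the notation of \S\ref{SS:choice}. By Lemma~\ref{L:compare} and Proposition~\ref{P:m} with $\varepsilon=1/24$,
\[
[\SL_2(\Zhat):\rho_E(\Gal_F)]\leq2^{19}Dm^{24}\ll(Dh)^{290}.
\]

Now let $p\nmid m$ be a prime with $\rho_{E,p}(\Gal_F)\neq\SL_2(\FF_p)$. As $\SL_2(\FF_p)$ has no subgroup of index $2$, the projection of $\pm\rho_E(\Gal_{F_1})$ to $\SL_2(\ZZ_p)$ is a proper subgroup. Comparing Haar measures, the same holds for $\pm\rho_{E_0}(\Gal_{F_1})$. This projection remains proper modulo $p$, so its index is at least $p$. On the other hand, the projection of $\pm\rho_{E_0}(\Gal_{F_1})$ to $\prod_{p\nmid m}\SL_2(\ZZ_p)$ has index at most $D$, by Proposition~\ref{P:order}(c). So the product of these primes is at most $D$. The product of all the exceptional primes is therefore at most $Dm\ll(Dh)^{14}$.

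\subsection{Proof of Corollary~\ref{C:number fields}}
The index is the product of $[\Zhat^\times:\det\rho_E(\Gal_M)]=[M_0:\QQ]$ and $[\SL_2(\Zhat):\rho_E(\Gal_{M\QQ^\ab})]$. Apply Theorem~\ref{T:main} with $K=\QQ$ and $F=M\QQ^\ab$, for which $D=[M:M_0]$.

\subsection{Proof of Theorem~\ref{T:specialization}}
The geometric monodromy group of $\calE$ is open in $\SL_2(\Zhat)$, and $\Gamma_\calE$ contains its commutator subgroup. So $\Gamma_\calE$ is open, and it is already the Galois image over $K^\cyc(t^{1/n})$ for some $n$. Every root of unity is the $n$-th power of a root of unity, so we may replace $t$ by $t^{1/n}$ and assume that $n=1$. Whenever $\calE$ has good reduction at $\zeta$, specialization then identifies $\rho_{E_\zeta}(\Gal_{K^\cyc})$ with a subgroup $\Gamma_\zeta$ of $\Gamma_\calE$.

We use the following theorem of Dvornicich and Zannier \cite[Corollary~1]{DZ}. If $f\in K^\cyc[t,x]$ has positive degree in $x$ and $f(t^r,x)$ is irreducible for every $r\geq1$, then $f(\zeta,x)\in K^\cyc[x]$ is irreducible for all but finitely many roots of unity $\zeta$. Fix $N$, and let $f$ be the minimal polynomial of an integral generator of the $N$-torsion field of $\calE$ over $K^\cyc(t)$. The hypothesis holds because $n=1$. We conclude that, for each fixed $N$,
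\begin{equation}\label{E:fixed level}
\Gamma_\zeta(N)=\Gamma_\calE(N)\quad\text{for all but finitely many }\zeta.
\end{equation}

First take $N$ to be a large prime. The group $\Gamma_\calE(N)$ is then not solvable, so $E_\zeta$ is non-CM for all but finitely many $\zeta$. The heights $h(j_{E_\zeta})$ are bounded, and $K^\cyc\subseteq K^\ab$. By Theorem~\ref{T:main}, the groups $\Gamma_\zeta$ of the non-CM fibers have bounded index in $\SL_2(\Zhat)$. This group is topologically finitely generated, so it has only finitely many open subgroups of each index. Hence there is a single $N$ for which all these $\Gamma_\zeta$ contain the kernel of reduction modulo $N$. The theorem follows from (\ref{E:fixed level}) for this $N$.

\subsection{Proof of Theorem~\ref{T:indices}}
Let $\calF$ be the field of modular functions of all levels with Fourier coefficients in $\QQ^\ab$. It is Galois over $\QQ^\ab(j)$ with group $\SL_2(\Zhat)/\{\pm I\}$. Its finite subextensions are the function fields of the modular curves attached to the congruence subgroups containing $-I$.

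Take a non-constant $\phi$; it is defined over a number field $K\subseteq\QQ^\ab$. Choose $\calE/K(t)$ with $j$-invariant $\phi$, and embed $\QQ^\ab(j)$ in $\QQ^\ab(t)$ by $j\mapsto\phi$. By Theorem~\ref{T:specialization}, for all but finitely many $\zeta$ the integer $\iota(\phi(\zeta))$ equals
\[
n:=[\SL_2(\Zhat):\pm\Gamma_\calE]=[\calF\cap\QQ^\ab(t^{1/\infty}):\QQ^\ab(j)].
\]
The intersection lies in a rational function field, so it has genus $0$ and $n\in\calI_0$.

Conversely, take a genus $0$ congruence subgroup containing $-I$, and let $n$ be its index. Its modular curve has a cusp defined over $\QQ^\ab$, so the function field is $\QQ^\ab(t)$ and $j=\phi(t)$ with $\phi$ of degree $n$. Choose $t$ so that $\phi(0)\notin\{0,1728,\infty\}$. Then $\calF/\QQ^\ab(t)$ is unramified at $t=0$, whereas $\QQ^\ab(t^{1/\infty})/\QQ^\ab(t)$ is totally ramified there. The intersection is thus $\QQ^\ab(t)$, and $n$ arises from $\phi$.

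Finally take $\phi=t$. The ramification index of $\calF/\QQ^\ab(j)$ at $j=0$ is $3$, and $\calF$ contains the level $3$ function $j^{1/3}$. So the intersection is $\QQ^\ab(j^{1/3})$ and $n=3$.

\end{document}
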